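\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hS}{\hat{\Sigma}}
\newcommand{\bR}{\bar{R}}

\begin{document}
\title{Tyler's M-estimator with arbitrary signals and outliers\\ in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the high-dimensional behavior of Tyler's M-estimator for $n$ samples $x_i=a_i+\sigma_iz_i$ in $\R^p$, where the $z_i$ are standard Gaussian and $p/n$ is bounded away from $1$. A small fixed fraction of the samples must carry appreciable noise. Apart from this, the vectors $a_i$ and the noise levels $\sigma_i\ge0$ are arbitrary. We prove that whenever the estimator exists, it is proportional to $\sum_iw_ix_ix_i^\top$ up to a relative error $O(\sqrt{\ln n/p})$ in every direction, with deterministic weights $w_i$ given by an explicit equation. The bound is uniform in $a_i$ and $\sigma_i$, so it holds all the way to breakdown. This answers a question of Zhang, Cheng and Singer on Tyler's estimator in the presence of outliers. As a result, the limiting spectrum under contamination is a free convolution, and $k$ outliers can create a spurious eigenvalue exactly when $k>\sqrt{n/p}$. We also prove that the Mar\v{c}enko-Pastur law survives the adversarial replacement of $o(n)$ samples.
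\end{abstract}

\section{Introduction}

Principal component analysis, signal detection and many related procedures start from an estimate of the covariance of samples $x_1,\ldots,x_n\in\R^p$. The sample covariance matrix is easily distorted by a few large observations. A standard substitute is the M-estimator of Tyler~\cite{Tyler}, the positive definite solution of
\begin{equation}\label{eq:tyler}
\hS=\frac pn\sum_{i=1}^n\frac{x_ix_i^\top}{x_i^\top\hS^{-1}x_i},\qquad \tr\hS=1 .
\end{equation}
It depends only on the lines spanned by the samples. For centered elliptical data its law is therefore the same as for Gaussian data, however heavy the tails are.

A robust estimator is mostly used, however, when the data are not expected to follow a single elliptical law. Some samples are outliers, and others consist of a signal and impulsive noise. We study the model
\begin{equation}\label{eq:model}
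x_i=a_i+\sigma_iz_i,\qquad z_1,\ldots,z_n\ \text{i.i.d.\ }\mathcal N(0,I_p),
\end{equation}
where $a_i\in\R^p$ and $\sigma_i\ge0$ are deterministic and $(a_i,\sigma_i)\ne(0,0)$. A sample with $a_i=0$ is pure noise, and a sample with $\sigma_i=0$ is an arbitrary fixed point. By conditioning and by the invariances of \eqref{eq:tyler}, the model covers elliptical samples mixed with any independent contamination, spiked models with compound Gaussian noise, and noisy subspace recovery.

\subsection{Earlier work in the high-dimensional setting}

Let $p,n\to\infty$ with $p/n\to y\in(0,1)$. For standard Gaussian data, Zhang, Cheng and Singer~\cite{ZCS} proved that $p\hS$ is within $O(\sqrt{\ln n/n})$ of the sample covariance matrix in operator norm. Its spectral distribution thus converges to the Mar\v{c}enko-Pastur law~\cite{MP}. Non-asymptotic bounds for elliptical data were later obtained by Goes et al.~\cite{GLN}, Franks and Moitra~\cite{FM}, and Lau and Ramachandran~\cite{LR}. Romanov et al.~\cite{RKN} treated identically distributed samples from several other concentrated families. In all these settings the estimator gives the same asymptotic weight to every suitably normalized sample.

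Inhomogeneous data have been analyzed for Maronna's M-estimators, under assumptions on the weight function that exclude Tyler's. Couillet et al.~\cite{CPS} considered elliptical samples, Couillet~\cite{Couillet} and Kammoun and Alouini~\cite{KA} considered signals in elliptical noise, and Louart and Couillet~\cite{LC} considered regularized estimators for general concentrated vectors. The work closest to ours is that of Morales-Jimenez et al.~\cite{MCM}, who found an asymptotic equivalent of Maronna's estimator for Gaussian samples mixed with outliers, under a boundedness assumption on the outliers. The last section of \cite{ZCS} asks for the behavior of Tyler's estimator in the outlier model of \cite{MCM} and in the spiked model of \cite{Couillet}.

What is known about Tyler's estimator with outliers concerns mainly its degeneration. Its breakdown point is at most $1/p$~\cite{DT}, so that $n/p$ coinciding outliers, a bounded number in our regime, destroy it. The same phenomenon underlies exact subspace recovery, as studied by Hardt and Moitra~\cite{HM}, Zhang~\cite{Zhang}, and Lerman and Zhang~\cite{LZ}. It is also the main obstacle to an asymptotic theory: near breakdown, both $\hS$ and the linearization of \eqref{eq:tyler} are arbitrarily ill-conditioned.

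\subsection{Main results}

Write $y=p/n$. Theorem~\ref{thm:main} shows that in the model \eqref{eq:model}, $\hS$ is close, in the positive semidefinite order and up to scale, to a sample covariance matrix with explicit deterministic weights. The constants do not depend on the signals, the noise levels or the outliers. The case $a_i=0$ gives the theorem of \cite{ZCS} with the same rate.

For $N$ elliptical inliers of shape $T$ and arbitrary outliers $a_1,\ldots,a_m$, the result reads
\begin{equation}\label{eq:intro}
\hS\ \approx\ \text{const}\cdot\{S+(1-y)B\},\qquad
B=y\sum_{j=1}^m\frac{a_ja_j^\top}{a_j^\top(T+B)^{-1}a_j},
\end{equation}
where $S$ is a Gaussian sample covariance matrix built from the inliers (Corollary~\ref{cor:out}). The outliers may form the majority, and $N$ may be smaller than $p$. Corollary~\ref{cor:spec} derives the limiting spectrum and the threshold $\sqrt{n/p}$ for spurious eigenvalues, and Corollary~\ref{cor:spike} treats spiked models. Theorem~\ref{thm:adv} allows the outliers to be chosen after seeing the data.

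We follow \cite{CPS,ZCS} in proving uniform convergence of the weights. We also borrow the device of examining the largest and smallest weights from \cite{CPS}, and our mixing condition is related to those of \cite{ZCS,LR}. The formula for the weights is suggested by the deterministic equivalents for information-plus-noise matrices in \cite{DS,HLN}, although their theorems are not used. The new point is a cancellation. To each sample we attach a number $\kappa_i$, which may be arbitrarily small. We show that the random error in the $i$-th equation for the weights is a small multiple of $\kappa_i$, while the coupling of this equation to the noisy samples is at least a constant multiple of $\kappa_i$. A maximum principle then removes $\kappa_i$ from the final bound.

Section~\ref{sec:main} defines the weights and presents the results, and Section~\ref{sec:proofs} contains the proofs of the lemmas and of Theorem~\ref{thm:adv}. The letters $c,c',C$, with or without subscripts, denote positive constants that depend only on the parameter $\delta$ introduced below. Those without subscripts may change from line to line. We write $\|\cdot\|$ for the Euclidean and operator norms, and $\preceq$ for the positive semidefinite order.

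\section{Tyler's M-estimator with Signals and Outliers}\label{sec:main}

Section~\ref{sec:prop} introduces the deterministic weights, Section~\ref{sec:gauss} states the main theorem, and Section~\ref{sec:cons} gives its consequences. Throughout, $2\le p<n$.

\subsection{Properties of the estimator and its deterministic weights}\label{sec:prop}

For nonzero samples, \eqref{eq:tyler} has a unique solution if and only if every subspace $L$ with $0<\dim L<p$ contains fewer than $(\dim L)/y$ of them~\cite{KT,DT}. The solution is unchanged when the samples are multiplied by nonzero scalars. When they are multiplied by $T^{1/2}$ with $T\succ0$, it becomes a multiple of $T^{1/2}\hS T^{1/2}$. For positive weights $\omega=(\omega_i)$, define the leverage scores
\[
H_i(\omega)=\omega_i\,x_i^\top\Big(\sum_j\omega_jx_jx_j^\top\Big)^{-1}x_i .
\]
Then $\hS=\sum_i\hat w_ix_ix_i^\top$ with $\hat w_i=y/(x_i^\top\hS^{-1}x_i)$, and $H_i(\hat w)=y$ for all $i$.

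Fix $\delta\in(0,1)$. We impose two conditions on \eqref{eq:model}.
\begin{itemize}
\item[(A)] Every subspace $L$ with $0<\dim L<p$ contains fewer than $(\dim L)/y$ of the samples with $\sigma_i=0$.
\item[(B)] We have $y\le1-\delta$, and there is a subspace $L_0$ with $\dim L_0\le\delta p/2$ such that at least $\delta n$ indices satisfy $\sigma_i>0$ and $\operatorname{dist}(a_i,L_0)^2\le p\sigma_i^2/\delta$.
\end{itemize}
Condition (A) is necessary for the estimator to be defined, and no margin is required in it. Since $\|\sigma_iz_i\|^2\approx p\sigma_i^2$, condition (B) asks that a fraction $\delta$ of the samples have a bounded signal-to-noise ratio outside $L_0$. It places no restriction on the other samples.

For $q,s\ge0$, not both zero, let
\[
\zeta(q,s)=\frac{2y}{q+s+\sqrt{(q+s)^2-4yqs}} .
\]
This is the unique number for which
\begin{equation}\label{eq:zeta}
(1-\zeta q)(1-\zeta s)=1-y
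\end{equation}
with both factors positive. Hence $\zeta$ is nonincreasing in each argument, is homogeneous of degree $-1$, and satisfies $\zeta\max(q,s)\le y$. Consider the following equation for a positive definite $p\times p$ matrix $\Gamma$:
\begin{equation}\label{eq:Gamma}
\Gamma=I+\sum_{i=1}^n\zeta(q_i,s_i)\,a_ia_i^\top,\qquad
q_i=a_i^\top\Gamma^{-1}a_i,\qquad s_i=\sigma_i^2\tr\Gamma^{-1}.
\end{equation}
Given a solution, put
\begin{equation}\label{eq:w}
\tau=\tr\Gamma^{-1},\qquad \zeta_i=\zeta(q_i,s_i),\qquad \ell_i=\zeta_iq_i,\qquad w_i=\frac{\zeta_i}{1-\zeta_is_i}.
\end{equation}

\begin{lemma}\label{lem:exist}
Assume (A) and (B). Then $\hS$ exists and is unique almost surely. Equation \eqref{eq:Gamma} has a unique solution, which is the limit of the fixed-point iteration started at $I$. Moreover $0\le\ell_i\le y$,
\begin{equation}\label{eq:ident}
\tau=\sum_{i=1}^n(y-\ell_i),\qquad w_i\sigma_i^2=\frac{y-\ell_i}{(1-y)\tau},\qquad \frac{\delta^4p}{16}\le\tau\le p .
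\end{equation}
\end{lemma}

\subsection{Arbitrary signals in isotropic Gaussian noise}\label{sec:gauss}

The main technical result is that $\hat w$ is nearly proportional to $w$.

\begin{lemma}\label{lem:weights}
Assume (A) and (B). For $0<\eps<c'$,
\[
\Pr\Big\{\max_i\frac{\hat w_i}{w_i}\le(1+\eps)\min_i\frac{\hat w_i}{w_i}\Big\}\ge1-Cne^{-c\eps^2p}.
\]
\end{lemma}

\begin{thm}\label{thm:main}
Let the samples follow \eqref{eq:model}, assume (A) and (B), and let $M=\sum_{i=1}^nw_ix_ix_i^\top$ with the weights \eqref{eq:w}. There are $C,c,c'>0$, depending only on $\delta$, such that for $0<\eps<c'$,
\begin{equation}\label{eq:main}
\Pr\Big\{\frac1{1+\eps}\,\frac{M}{\tr M}\preceq\hS\preceq(1+\eps)\,\frac{M}{\tr M}\Big\}\ge1-Cne^{-c\eps^2p}.
\end{equation}
\end{thm}

\begin{proof}
Let $\lambda=\min_i\hat w_i/w_i$. On the event of Lemma~\ref{lem:weights} we have $\lambda M\preceq\hS\preceq(1+\eps)\lambda M$. Taking traces gives $(1+\eps)^{-1}\le\lambda\tr M\le1$, and \eqref{eq:main} follows.
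\end{proof}

Thus every eigenvalue of $\hS$ is determined up to a relative error $O(\sqrt{\ln n/p})$, whatever its condition number. The theorem applies to random $(a_i,\sigma_i)$ independent of $(z_i)$ by conditioning. It also applies to samples $\rho_iT^{1/2}x_i$, where $T\succ0$ and the scalars $\rho_i\ne0$ may depend on everything else, with $M$ replaced by $T^{1/2}MT^{1/2}$.

\subsection{Outliers, spikes and spectral distribution}\label{sec:cons}

An elliptical sample with shape $T$ and no atom at the origin can be written as $\rho_iT^{1/2}z_i$. We first consider such samples mixed with outliers.

\begin{cor}\label{cor:out}
Let $y\le1-\delta$. Suppose that $N\ge\delta n$ samples have the form $\rho_iT^{1/2}z_i$, and that the other $m=n-N$ samples are any fixed nonzero vectors $a_1,\ldots,a_m$ satisfying (A). Then the equation for $B$ in \eqref{eq:intro} has a unique solution $B\succeq0$, and \eqref{eq:main} holds with
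\[
M=S+(1-y)B,\qquad S=\frac1N\sum_{\text{inliers}}T^{1/2}z_iz_i^\top T^{1/2}.
\]
\end{cor}

\begin{proof}
We may take $T=I$ and $\rho_i=1$. Condition (B) holds with $L_0=\{0\}$. Since $\zeta(q,0)=y/q$, equation \eqref{eq:Gamma} is the equation for $B=\Gamma-I$. An outlier has $\ell_j=y$ and $w_j=\zeta_j$, and an inlier has $\ell_i=0$. By \eqref{eq:ident}, $\tau=yN$ and the inliers have weight $1/\{(1-y)N\}$. Hence $\sum_iw_ix_ix_i^\top=S/(1-y)+B$.
\end{proof}

Up to scale, $T+B$ is a regularized Tyler estimator~\cite{PCQ,SBP} of the outliers alone, with target $T$. In this sense the inliers act on the outliers as a regularizer. In the next statement $y$ denotes the limit of $p/n$, and $\lambda_1$ is the largest eigenvalue.

\begin{cor}\label{cor:spec}
In Corollary~\ref{cor:out}, let $T=I$ and $p/n\to y\in(0,1)$. The following hold almost surely.
\begin{itemize}
\item[(a)] Suppose that $p/N\to y_0<\infty$ and that the spectral distribution of $B$ converges weakly to a probability measure $\nu$. Then the spectral distribution of $(\tr M)\hS$ converges weakly to the measure whose Stieltjes transform solves
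\[
s(z)=\int\frac{d\nu(b)}{(1-y)b+\{1+y_0s(z)\}^{-1}-z},\qquad \operatorname{Im}z>0,\quad \operatorname{Im}s(z)>0 .
\]
This is the free additive convolution of the Mar\v{c}enko-Pastur law of ratio $y_0$ with the law of $(1-y)b$ under $\nu$.
\item[(b)] Suppose that the number of outliers is a fixed integer $k<1/y$. If $k\le1/\sqrt y$, then $\lambda_1(p\hS)\to(1+\sqrt y)^2$ for every choice of the outliers. If $k>1/\sqrt y$, then
\[
\limsup\lambda_1(p\hS)\le\frac{k(1-y)^2}{(k-1)(1-ky)} .
\]
The right side exceeds $(1+\sqrt y)^2$, and it is the limit when the outliers are parallel.
\end{itemize}
\end{cor}

\begin{proof}
By \eqref{eq:main} with $\eps=n^{-1/4}$ and the Borel-Cantelli lemma, the ordered eigenvalues of $(\tr M)\hS$ and of $M$ have ratios tending uniformly to $1$. The equation in (a) is the one for the limiting spectrum of a Wishart matrix plus a deterministic matrix~\cite{MP,SB}.

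For (b), the equation for $B$ gives $\tr\{B(I+B)^{-1}\}=kp/n$. Hence $B\preceq b\Pi$ for a projection $\Pi$ of rank $k$, where $b/(1+b)=kp/n$. For parallel outliers, $B=bvv^\top$ with $\|v\|=1$. In particular $\tr M/p\to1$. By \cite[Theorem 2.1]{BN1}, for a projection $\Pi$ of fixed positive rank, $\lambda_1(S+\theta\Pi)$ tends to $\theta+\theta/(\theta-y)$ if $\theta>y+\sqrt y$, and to $(1+\sqrt y)^2$ if $0\le\theta\le y+\sqrt y$. Take $\theta=(1-y)ky/(1-ky)$. Then $\theta-y=y(k-1)/(1-ky)$, which exceeds $\sqrt y$ exactly when $k\sqrt y>1$, and substitution gives the formula.
\end{proof}

For example, when $n=100p$, ten outliers cannot move the top eigenvalue, eleven can, and one hundred cause breakdown.

For spiked models, Tyler's estimator finds the inverse noise variances without knowing them.

\begin{cor}\label{cor:spike}
Let $y\le1-\delta$, and suppose that $\sigma_i>0$ and $\|a_i\|^2\le\eta p\sigma_i^2$ for all $i$, where $\eta<c'$. Then \eqref{eq:main} holds with $M=n^{-1}\sum_ix_ix_i^\top/\sigma_i^2$ and with the factor $1+\eps$ replaced by $1+\eps+C\eta$.
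\end{cor}

\begin{proof}
Both (A) and (B) hold. Since $\Gamma\succeq I$ and $\tau\ge cp$, we have $\ell_i\le yq_i/s_i\le C\eta y$. By \eqref{eq:ident}, the numbers $w_i\sigma_i^2$ agree up to a factor $1+C\eta$.
\end{proof}

In particular, let $a_i=\xi_iv$ with $\|v\|=1$, $\max_i\xi_i^2/\sigma_i^2=o(p)$ and $n^{-1}\sum_i\xi_i^2/\sigma_i^2\to\theta$, and let $p/n\to y\in(0,1)$. The limit of $\lambda_1(p\hS)$ is then that of a rank-one signal in white noise~\cite{BN2}, namely $(1+\theta)(1+y/\theta)$ if $\theta>\sqrt y$ and $(1+\sqrt y)^2$ otherwise. No moment condition on the noise levels is needed.

Stronger signals change the weights. Let all $\sigma_i=1$, let $k\le(1-\delta)n$ signals satisfy $\|a_i\|^2=\gamma p$ and $\sum_ia_ia_i^\top=(k\gamma p/d)\Pi$ for a projection $\Pi$ of rank $d$, and let the other signals vanish. Substitution in \eqref{eq:Gamma} gives $\Gamma=I+\{k\ell/(d-k\ell)\}\Pi$, where $\ell\in(0,\min(y,d/k))$ solves
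\[
(p-k\ell)\,\ell(1-\ell)=\gamma p\,(1-k\ell/d)(y-\ell).
\]
Relative to pure noise, the samples near the subspace receive weight $1-\ell/y$, and Theorem~\ref{thm:main} holds uniformly in $\gamma$. As $\gamma\to\infty$, $\ell$ tends to $\min(y,d/k)$, so $\Gamma$ stays bounded exactly when $k/n<d/p$. This is the threshold of noiseless subspace recovery~\cite{HM,Zhang,LZ}.

So far the outliers were independent of the noise. The last result removes this restriction, at the price of a low-rank error.

\begin{thm}\label{thm:adv}
Let $\delta\le y\le1-\delta$, $x_i=\rho_iT^{1/2}z_i$ and $S=n^{-1}\sum_iT^{1/2}z_iz_i^\top T^{1/2}$. For $0<\eps<c'$, the following holds with probability at least $1-Cne^{-c\eps^2p}$. For every $m$, and every data set that is obtained by replacing at most $m$ samples and has a Tyler estimator $\hS'$, there is $\lambda>0$ such that
\[
\lambda\hS'=W+K,\qquad (1-\eps)S\preceq W\preceq(1-\eps)^{-1}S,\qquad \operatorname{rank}K\le Cm/\eps .
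\]
\end{thm}

When $m=o(n)$, the choice $\eps=\sqrt{m/n}+n^{-1/4}$ gives $\operatorname{rank}K=o(p)$. For $T=I$, the spectral distribution of $\lambda\hS'$ therefore converges to the Mar\v{c}enko-Pastur law, whatever the adversary does. The scale can be fixed by matching the median eigenvalue. It cannot be fixed by the trace, which $K$ may dominate.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:exist}}

\emph{Existence of $\hS$.} There are finitely many subspaces $L_1$ spanned by noiseless samples. Almost surely, for each of them, any $p-\dim L_1$ or fewer noisy samples are independent modulo $L_1$. Let $0<\dim L<p$, and let $L_1$ be the span of the noiseless samples in $L$. Then $L$ contains at most $\dim L-\dim L_1$ noisy samples. By (A) and $y<1$, it contains fewer than $(\dim L)/y$ samples in total, as required.

\emph{Existence of $\Gamma$.} Let $F(\Gamma)$ be the right side of \eqref{eq:Gamma}. The map $F$ is continuous and preserves $\preceq$, so the iterates $\Gamma_0=I$, $\Gamma_{k+1}=F(\Gamma_k)$ increase. It suffices to show that they are bounded.

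Suppose not, and let $\lambda_1\ge\cdots\ge\lambda_p$ be the eigenvalues of $\Gamma_k$. Along a subsequence there is $d\ge1$ such that $\lambda_d\to\infty$ and, if $d<p$, $\lambda_{d+1}/\lambda_d\to0$. We may also assume that the projection $\Pi_k$ on the top $d$ eigenvectors converges to the projection on a subspace $L$. Multiply $\Gamma_k\preceq F(\Gamma_k)$ by $\Pi_k\Gamma_k^{-1}\succeq0$ and take the trace. With $q_i,s_i,\zeta_i$ evaluated at $\Gamma_k$, we get
\begin{equation}\label{eq:blow}
d\le\frac d{\lambda_d}+\sum_i\min\Big(\zeta_iq_i,\ \frac{\zeta_i\|a_i\|^2}{\lambda_d}\Big).
\end{equation}
Let $d<p$. If $\sigma_i>0$ or $a_i\notin L$, then $\zeta_i\le y/\max(q_i,s_i)=O(\lambda_{d+1})$, and the $i$-th term tends to $0$. Every other term is at most $y$, so \eqref{eq:blow} contradicts (A). Let $d=p$. Some index has $\sigma_i>0$, and for this index $q_i/s_i\le\|a_i\|^2/\sigma_i^2$. By \eqref{eq:zeta}, $\zeta_iq_i$ stays bounded away from $y$. The right side of \eqref{eq:blow} is then eventually less than $ny=p$, again a contradiction.

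\emph{Uniqueness.} Let $\Gamma,\Gamma'$ be solutions, and let $\lambda$ be the least number with $\Gamma'\preceq\lambda\Gamma$. By homogeneity,
$\Gamma'\preceq F(\lambda\Gamma)=\lambda\Gamma-(\lambda-1)I$.
This contradicts minimality if $\lambda>1$. Hence $\Gamma'\preceq\Gamma$, and equality follows by symmetry.

\emph{The relations \eqref{eq:ident}.} We have $\sum_i\ell_i=\tr\{(\Gamma-I)\Gamma^{-1}\}=p-\tau$, which is the first identity and shows $\tau\le p$. By \eqref{eq:zeta}, $w_is_i=\zeta_is_i(1-\ell_i)/(1-y)=(y-\ell_i)/(1-y)$, which is the second. Together they give $\sum_i\zeta_i\sigma_i^2\le\sum_iw_i\sigma_i^2=1/(1-y)\le1/\delta$.

Let $\mathcal I$ be the index set in (B), and let $K$ have columns $\sqrt{\zeta_i}\,\Gamma^{-1/2}a_i$ for $i\in\mathcal I$. Then $\|K\|\le1$. Let $\Pi$ project on $\Gamma^{-1/2}L_0$. In $(I-\Pi)K$ we may replace each $a_i$ by its component orthogonal to $L_0$. With $\|\cdot\|_*$ the trace norm, the Cauchy-Schwarz inequality gives
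\begin{align*}
\sum_{i\in\mathcal I}\ell_i=\|K\|_F^2&\le\dim L_0+\|(I-\Pi)K\|_*\\
&\le\frac{\delta p}2+\sqrt\tau\,\Big(\sum_{i\in\mathcal I}\frac{\zeta_ip\sigma_i^2}{\delta}\Big)^{1/2}\le\frac{\delta p}2+\frac{\sqrt{\tau p}}\delta .
\end{align*}
Also $\sum_{i\in\mathcal I}\ell_i\ge y|\mathcal I|-\tau\ge\delta p-\sqrt{\tau p}$. Hence $\delta p/2\le2\sqrt{\tau p}/\delta$, which is the lower bound on $\tau$. \qed

\subsection{Proof of Lemma~\ref{lem:weights}}

The proof has three parts. A deterministic lemma describes how leverage scores respond to a change of weights. Next we show that the leverage scores for the weights $w$ are close to $y$, and that each sample is coupled to every large set of noisy samples. Finally we apply these facts to the largest and smallest of the ratios $\hat w_i/w_i$.

We first normalize. Multiplying $a_i$, $\sigma_i$ and $x_i$ by $\sqrt{w_i}$ preserves (A), (B), $\hS$ and $\Gamma$, and it divides $\hat w_i$ and $w_i$ by $w_i$. So we may assume that all $w_i=1$, which means $\zeta_i=1-\zeta_is_i=1/(1+\tau\sigma_i^2)$. Let $A$, $Z$ and $Y$ be the $p\times n$ matrices with columns $a_i$, $z_i$ and $x_i$. Put $\Lambda=\operatorname{diag}(\sigma_i)$, so that $Y=A+Z\Lambda$, and define
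\[
G=(YY^\top)^{-1},\qquad P=Y^\top GY,\qquad R=I-P .
\]
The deterministic counterpart of $R$ is
\[
\bR=(D+A^\top A)^{-1},\qquad D=I+\tau\Lambda^2 .
\]
Since $\Gamma=I+AD^{-1}A^\top$, the Woodbury formula gives $\bR_{ii}=\zeta_i(1-\ell_i)$. By \eqref{eq:zeta} and \eqref{eq:ident},
\begin{equation}\label{eq:norm}
\bR_{ii}=1-y,\qquad \tr\Lambda^2=\frac1{1-y},\qquad \|\Lambda\|^2\le\frac Cp,\qquad cp\le\tau\le p .
\end{equation}
Define
\[
\kappa_i=(\bR-\bR^2)_{ii},\qquad \mu_j=(1-y)\sigma_j^2 .
\]
Then $\mu$ is a probability measure on $\{1,\ldots,n\}$. We have $0<\kappa_i\le y(1-y)$, because $0\prec\bR\preceq I$ and $\bR_{ii}=1-y<1$.

We use three lemmas, whose proofs follow below.

\begin{lemma}\label{lem:compare}
Let $U,J$ be disjoint index sets, $\lambda>0$ and $0\le\theta<1$, and let $\omega$ be a vector of positive weights.
\begin{itemize}
\item[(a)] If $\omega\ge\lambda$ on $U$, $\omega\le\lambda$ off $U$, and $\omega\le(1-\theta)\lambda$ on $J$, then
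\[
\sum_{i\in U}H_i(\omega)\ge\sum_{i\in U}\Big(P_{ii}+\theta\sum_{j\in J}P_{ij}^2\Big).
\]
\item[(b)] If $\omega\le\lambda$ on $U$, $\omega\ge\lambda$ off $U$, and $\omega\ge\lambda/(1-\theta)$ on $J$, then
\[
\sum_{i\in U}H_i(\omega)\le\sum_{i\in U}\Big(P_{ii}-\theta\sum_{j\in J}P_{ij}^2\Big).
\]
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:lev}
(a) For $0<t<c'$, with probability at least $1-Cne^{-ct^2p}$, we have $|P_{ii}-y|\le t\kappa_i$ for all $i$.

(b) With probability at least $1-Cne^{-cp}$, we have $\|G\|\le C$ and, for all $i$,
\[
R_{ii}\ge\delta/2,\qquad c\kappa_i\le\|Gx_i\|^2\le C\kappa_i,\qquad p\|\Lambda Re_i\|^2\le C\kappa_i .
\]
\end{lemma}

\begin{lemma}\label{lem:mix}
There is $c_0>0$ such that, with probability at least $1-Cne^{-cp}$,
\[
\sum_{j\in J}P_{ij}^2\ge c_0\kappa_i\qquad\text{for all $i$ and all $J$ with $i\notin J$ and $\mu(J)\ge1/2$.}
\]
\end{lemma}

Assume that the events of Lemma~\ref{lem:lev}(a) and Lemma~\ref{lem:mix} hold. Let $\omega_*$ be a median of the numbers $\hat w_j$ with respect to $\mu$, and let $i$ maximize $\hat w_i$. If $\hat w_i>\omega_*$, apply Lemma~\ref{lem:compare}(a) with $U=\{i\}$, $J=\{j:\hat w_j\le\omega_*\}$, $\lambda=\hat w_i$ and $\theta=1-\omega_*/\hat w_i$. This gives
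\[
y=H_i(\hat w)\ge y-t\kappa_i+\theta c_0\kappa_i ,
\]
so $\theta\le t/c_0$. If $i$ minimizes $\hat w_i$ and $\hat w_i<\omega_*$, Lemma~\ref{lem:compare}(b) with $J=\{j:\hat w_j\ge\omega_*\}$ gives $1-\hat w_i/\omega_*\le t/c_0$ in the same way. Therefore $\max_i\hat w_i\le(1-t/c_0)^{-2}\min_i\hat w_i$. Taking $t=c_0\eps/4$ proves Lemma~\ref{lem:weights}. \qed

\subsubsection{Proof of Lemma~\ref{lem:compare}}

Let $M_1$ and $M_2$ be the sums of $\omega_jx_jx_j^\top$ over $U$ and over its complement. Then
\[
\sum_{i\in U}H_i(\omega)=\tr\{M_1(M_1+M_2)^{-1}\}=p-\tr\{M_2(M_1+M_2)^{-1}\}.
\]
So this sum is nonincreasing in the weights off $U$ and nondecreasing in the weights on $U$. It is also invariant under a common scaling of the weights. We may thus assume that $\omega=1$ off $J$, and that $\omega$ on $J$ equals $1-\theta$ in (a) and $1/(1-\theta)$ in (b).

After a linear change of coordinates, $\sum_jx_jx_j^\top=I$. The matrix $K=\sum_{j\in J}x_jx_j^\top$ then satisfies $0\preceq K\preceq I$ and $x_i^\top Kx_i=\sum_{j\in J}P_{ij}^2$. The two claims follow from
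\[
(I-\theta K)^{-1}\succeq I+\theta K,\qquad \Big(I+\frac{\theta}{1-\theta}K\Big)^{-1}\preceq I-\theta K .
\]
\qed

\subsubsection{Proof of Lemma~\ref{lem:lev}}

For $\alpha,\beta\in[1/2,2]$, define
\[
D_*=I+\beta\tau\Lambda^2,\qquad \Gamma_*=\alpha I+AD_*^{-1}A^\top,\qquad \bR_*=(D_*+A^\top A/\alpha)^{-1},
\]
\[
\varphi=\frac{\tr\Gamma_*^{-1}}{\beta\tau},\qquad \chi=\frac{\tr(\Lambda^2\bR_*)}{\alpha}.
\]
At $(\alpha,\beta)=(1,1)$ we have $\varphi=\chi=1$. We will use the identities
\begin{equation}\label{eq:wood}
\Gamma_*^{-1}AD_*^{-1}=A\bR_*/\alpha,\qquad \Gamma_*^{-1}=I/\alpha-A\bR_*A^\top/\alpha^2 .
\end{equation}
The probabilistic input is the next lemma, proved in Section~\ref{sec:gordon}.

\begin{lemma}\label{lem:gordon}
Fix $\alpha,\beta\in[1/2,2]$, $t\in(0,1]$ and $f\in\R^n$, and let $\kappa_*=f^\top(\bR_*-\bR_*^2)f$. Each of the following holds with probability at least $1-Ce^{-ct^2p}$.
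\begin{itemize}
\item[(a)] If $\varphi\le1-3t$, then for all $v\in\R^p$,
\[
\|f-Y^\top v\|^2\ge f^\top\bR_*f-Ct\kappa_*+\{\alpha(\chi-1)-Ct\}\|v\|^2 .
\]
\item[(b)] If $\chi\le1-3t$, then for all $u\in\R^n$ with $Yu=0$,
\[
\|u\|^2-2f^\top u\ge-f^\top\bR_*f-Ct\kappa_*+\{\beta(\varphi-1)-Ct\}\,\tau\|\Lambda u\|^2 .
\]
\end{itemize}
\end{lemma}

\emph{Step 1: dependence of $\bR_*$ on the parameters.} Write $\bR=(I+E)^{-1}$ and $\bR_*=(I+E_*)^{-1}$, where $E=\tau\Lambda^2+A^\top A$. Then
\[
\min(\beta,1/\alpha)E\preceq E_*\preceq\max(\beta,1/\alpha)E .
\]
We have $\kappa_i=\{E(I+E)^{-2}\}_{ii}$ and $(I+\lambda E)^{-1}-\bR=(1-\lambda)E(I+\lambda E)^{-1}(I+E)^{-1}$. Hence, for $1/4\le\lambda\le4$,
\begin{equation}\label{eq:slope}
\{(I+\lambda E)^{-1}\}_{ii}=1-y+(1-\lambda)k_i(\lambda),\qquad \kappa_i/4\le k_i(\lambda)\le4\kappa_i .
\end{equation}
Moreover
\[
\bR_*-\bR_*^2\preceq2\{(I+E_*/2)^{-1}-(I+E_*)^{-1}\}\preceq2\{(I+E/4)^{-1}-(I+2E)^{-1}\}.
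\]
For $f=e_i$ it follows that
\begin{equation}\label{eq:kstar}
|(\bR_*)_{ii}-(1-y)|\le C(|\alpha-1|+|\beta-1|)\kappa_i,\qquad \kappa_*\le C\kappa_i .
\end{equation}

\emph{Step 2: choice of the parameters.} Put
\[
d_1=\tr\Gamma^{-2}/\tau,\qquad d_2=\|A\bR\Lambda\|_F^2,\qquad d_3=\tau\tr\{(\Lambda^2\bR)^2\}.
\]
Differentiating at $(1,1)$ and using \eqref{eq:wood}, we find
\[
\partial_\alpha\varphi=-d_1,\qquad \partial_\beta\varphi=\partial_\alpha\chi=-(1-d_2),\qquad \partial_\beta\chi=-d_3 .
\]
Expanding $\Gamma^{-1}=\Gamma^{-1}\Gamma\,\Gamma^{-1}$ and $\bR=\bR\,\bR^{-1}\bR$ gives
\[
\tau=\tau d_1+\|A\bR D^{1/2}\|_F^2\ge\tau(d_1+d_2),\qquad
1=\tr(\Lambda^2\bR)=\tr(\Lambda^2\bR^2)+d_2+d_3 .
\]
Since $(\bR^2)_{ii}\ge(1-y)^2$, and by the Cauchy-Schwarz inequality for $d_1$, we obtain
\begin{equation}\label{eq:ward}
d_1+d_2\le1,\qquad d_2+d_3\le y\le1-\delta,\qquad d_1\ge\tau/p\ge2c_1,
\end{equation}
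where $c_1=\delta^4/32$.

On $[1/2,2]^2$, each partial derivative of $\Gamma_*$ of order one or two lies between $\pm C\Gamma_*$, and likewise for $\bR_*^{-1}$. The same then holds for $\Gamma_*^{-1}$ and $\bR_*$. By \eqref{eq:norm}, the second derivatives of $\varphi$ and $\chi$ are bounded by $C$.

We use two lines through $(1,1)$. On the first, $(\alpha,\beta)=(1-r,\,1+(1+\delta/2)r)$. By \eqref{eq:ward}, the derivatives at $r=0$ satisfy
\[
\varphi'=d_1-(1-d_2)(1+\delta/2)\le-\delta^2/2,\qquad
\chi'=1-d_2-d_3(1+\delta/2)\ge\delta/2 .
\]
So for $0<|r|\le c$ we have $(\varphi-1)/r\le-\delta^2/4$ and $(\chi-1)/r\ge\delta/4$.

On the second line, $(\alpha,\beta)=(1+r,\,1-c_1r)$, and $\varphi'=-d_1+(1-d_2)c_1\le-c_1$. Fix a small constant $r>0$ on this line. Then $\max(\beta,1/\alpha)\le1-c$, and with \eqref{eq:slope},
\begin{equation}\label{eq:second}
\varphi\le1-c,\qquad (\bR_*)_{ii}\ge1-y+c\kappa_i .
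\end{equation}

\emph{Step 3: conclusion.} Fix $i$, and let $v=Gx_i$ and $u=Re_i$. Then $Yu=0$ and
\[
R_{ii}=\|e_i-Y^\top v\|^2=2e_i^\top u-\|u\|^2 .
\]
Apply Lemma~\ref{lem:gordon} with $f=e_i$ on the first line, using $r=C_1t$ in (a) and $r=-C_1t$ in (b). If $C_1$ is large and $t<c'$, the hypotheses hold and both expressions in braces are at least $t$. By \eqref{eq:kstar}, with probability at least $1-Ce^{-ct^2p}$,
\begin{equation}\label{eq:sandwich}
1-y-Ct\kappa_i+t\|v\|^2\le R_{ii}\le1-y+Ct\kappa_i-t\tau\|\Lambda u\|^2 .
\end{equation}
Rescaling $t$ and taking a union bound over $i$ proves (a).

Now let $t$ be a small constant. Then \eqref{eq:sandwich} gives $R_{ii}\ge\delta/2$ and $\|v\|^2+\tau\|\Lambda u\|^2\le C\kappa_i$. Lemma~\ref{lem:gordon}(a) with $f=0$ and $r=C_1t$ gives $YY^\top\succeq tI$. Finally, Lemma~\ref{lem:gordon}(a) with $f=e_i$ at the point \eqref{eq:second} gives
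\[
R_{ii}\ge1-y+(c-Ct)\kappa_i-C\|v\|^2 .
\]
For $t$ small enough, comparison with the upper bound in \eqref{eq:sandwich} yields $\|v\|^2\ge c\kappa_i$. This proves (b). \qed

\subsubsection{Proof of Lemma~\ref{lem:mix}}

Almost surely, every hyperplane contains fewer than $n-n/p<n-1$ samples, so all the matrices $G_j=(\sum_{k\ne j}x_kx_k^\top)^{-1}$ exist. Let $\Omega$ be the set of $Z$ for which this holds together with the bounds of Lemma~\ref{lem:lev}(b). We may assume $\Pr(\Omega)\ge3/4$, since otherwise the claim is trivial. Fix $i$, and let
\[
\Phi(Z)=\min\Big\{\Big(\sum_{j\in J}P_{ij}^2\Big)^{1/2}:\ i\notin J,\ \mu(J)\ge1/2\Big\}.
\]

We first bound $\Phi$ from below with constant probability. Call $j\ne i$ bad if $|x_j^\top G_jx_i|<\sigma_j\|G_jx_i\|/8$. Given the other samples, $x_j^\top G_jx_i$ is Gaussian with standard deviation $\sigma_j\|G_jx_i\|$. So $j$ is bad with probability at most $1/8$, whatever the mean is. By Markov's inequality, the bad indices have $\mu$-measure at most $1/4$ with probability at least $1/2$.

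The Sherman-Morrison formula gives
\[
P_{ij}=R_{jj}\,x_j^\top G_jx_i,\qquad R_{jj}\,G_jx_i=R_{jj}\,Gx_i+P_{ij}\,Gx_j .
\]
If $j$ is not bad, then
\[
8|P_{ij}|\ge\sigma_j\big(R_{jj}\|Gx_i\|-|P_{ij}|\,\|Gx_j\|\big).
\]
On $\Omega$ we have $\sigma_j\|Gx_j\|\le C$, and hence $P_{ij}^2\ge c\mu_j\kappa_i$. Thus, for some $c_0>0$, the set $\mathcal A=\{Z\in\Omega:\Phi(Z)\ge2\sqrt{c_0\kappa_i}\}$ has probability at least $1/4$.

Next we amplify this probability. Let $Z,Z'\in\Omega$, and put $u'=R'e_i$ and $v'=G'x_i'$, where primes refer to $Z'$. From $e_i=u'+Y'^\top v'$, $Y'u'=0$ and $RY^\top=0$, we get
\[
Re_i-R'e_i=Y^\top G(Z'-Z)\Lambda u'+R\Lambda(Z'-Z)^\top v' .
\]
Since $\|Y^\top G\|=\|G\|^{1/2}$, the bounds defining $\Omega$ and \eqref{eq:norm} give
\[
|\Phi(Z)-\Phi(Z')|\le\|Re_i-R'e_i\|\le C\sqrt{\kappa_i/p}\;\|Z-Z'\|_F .
\]
So $\mathcal B=\{Z\in\Omega:\Phi(Z)<\sqrt{c_0\kappa_i}\}$ is at distance at least $c\sqrt p$ from $\mathcal A$. For the standard Gaussian measure, two sets at distance $r$ satisfy $\Pr(\mathcal A)\Pr(\mathcal B)\le e^{-r^2/4}$~\cite{Ledoux}. Hence $\Pr(\mathcal B)\le4e^{-cp}$, and a union bound over $i$ completes the proof. \qed

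\subsubsection{Proof of Lemma~\ref{lem:gordon}}\label{sec:gordon}

We use Gordon's min-max theorem~\cite{Gordon} in the form of \cite[Theorem 3]{TOH}. Let $g\in\R^n$ and $h\in\R^p$ be independent standard Gaussian vectors, let $\psi$ be continuous, and let $v$ and $u$ range over compact sets. Then for every real $x$,
\begin{multline*}
\Pr\Big\{\min_v\max_u\,[v^\top Zu+\psi(v,u)]<x\Big\}\\
\le2\Pr\Big\{\min_v\max_u\,[\|v\|g^\top u+\|u\|h^\top v+\psi(v,u)]\le x\Big\}.
\end{multline*}
This remains true with $\Lambda u$ in place of $u$ in the Gaussian terms. For invertible $\Lambda$ it is a change of variables, and the general case follows by approximation. Put
\[
\mathcal X=2v^\top Z\Lambda u+\psi(v,u),\qquad
\mathcal Y=2\|v\|g^\top\Lambda u+2\|\Lambda u\|h^\top v+\psi(v,u).
\]
Apply the theorem on balls and let $x\uparrow0$. Let the radius for $u$ tend to infinity, and then the radius for $v$. This yields the following rule. Suppose that on an event $\mathcal E$, every $v$ has a response $u(v)$ with $\mathcal Y\ge0$, and that $u(\cdot)$ is bounded on bounded sets. Then, with probability at least $1-2\Pr(\mathcal E^c)$, we have $\sup_u\mathcal X\ge0$ for all $v$. By transposition, the rule also holds with the roles of $u$ and $v$ exchanged.

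Let $\mathcal E$ be the event that
\begin{gather*}
|h^\top\Gamma_*^{-1}h-\beta\tau\varphi|\le t\tau,\qquad |g^\top\Lambda\bR_*\Lambda g-\alpha\chi|\le t,\\
|g^\top\Lambda\bR_*f|\le t\sqrt{\kappa_*},\qquad |h^\top A\bR_*f|\le t\sqrt{\tau\kappa_*},\qquad |h^\top A\bR_*\Lambda g|\le t\sqrt\tau .
\end{gather*}
Note that
\[
\kappa_*=\beta\tau\|\Lambda\bR_*f\|^2+\|A\bR_*f\|^2/\alpha ,
\]
and that $\|\Gamma_*^{-1}\|\le2$, $\|\bR_*\|\le1$ and $\|A\bR_*\|^2\le2$. We use the Gaussian tail bound for the two linear forms. For the other three we use the Hanson-Wright inequality~\cite{RV},
\[
\Pr\{|\xi^\top K\xi-\tr K|>x\}\le2\exp\{-c\min(x^2/\|K\|_F^2,\ x/\|K\|)\},
\]
where $\xi$ is standard Gaussian. With \eqref{eq:norm}, these give $\Pr(\mathcal E^c)\le Ce^{-ct^2p}$. Below we also use $(x+x')^2\le(1+t)x^2+(2/t)x'^2$.

\emph{Part (a).} We have
\[
\|f-Y^\top v\|^2=\sup_u\{2v^\top Z\Lambda u+2u^\top(A^\top v-f)-\|u\|^2\}.
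\]
Put $\tilde f=f-\|v\|\Lambda g$ and $b=\tilde f-A^\top v$. By the rule above, it suffices to bound from below, on $\mathcal E$ and for a suitable response $u$, the quantity
\[
Q=-2u^\top b+2\|\Lambda u\|h^\top v-\|u\|^2 .
\]
Use $2\|\Lambda u\|\,|h^\top v|\le\beta\tau\|\Lambda u\|^2+(h^\top v)^2/(\beta\tau)$, and take $u=-D_*^{-1}b$. Completing the square with the help of \eqref{eq:wood}, we get
\begin{align*}
Q&\ge b^\top D_*^{-1}b-\frac{(h^\top v)^2}{\beta\tau}\\
&=\tilde f^\top\bR_*\tilde f-\alpha\|v\|^2+(v-v_0)^\top\Gamma_*(v-v_0)-\frac{(h^\top v)^2}{\beta\tau},
\end{align*}
where $v_0=A\bR_*\tilde f/\alpha$. On $\mathcal E$, the hypothesis $\varphi\le1-3t$ gives $(1+t)h^\top\Gamma_*^{-1}h\le\beta\tau$. By the Cauchy-Schwarz inequality,
\[
\frac{(h^\top v)^2}{\beta\tau}\le(v-v_0)^\top\Gamma_*(v-v_0)+\frac{2(h^\top v_0)^2}{t\beta\tau}.
\]
On $\mathcal E$ we also have $|h^\top v_0|\le2t\sqrt\tau\,(\sqrt{\kappa_*}+\|v\|)$ and
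\[
\tilde f^\top\bR_*\tilde f\ge f^\top\bR_*f-2t\sqrt{\kappa_*}\,\|v\|+(\alpha\chi-t)\|v\|^2 .
\]
Combining these estimates,
\[
Q\ge f^\top\bR_*f+\alpha(\chi-1)\|v\|^2-Ct(\kappa_*+\|v\|^2).
\]
Subtracting this deterministic lower bound in $\psi$ and applying the rule proves (a).

\emph{Part (b).} If $Yu=0$, then
\[
\|u\|^2-2f^\top u=\sup_v\{2v^\top Z\Lambda u+2v^\top Au+\|u\|^2-2f^\top u\}.
\]
Put $\varrho=\|\Lambda u\|$ and $b=Au+\varrho h$. For every $u\in\R^n$ we must now bound from below
\[
Q=\|u\|^2-2f^\top u+2v^\top b+2\|v\|g^\top\Lambda u .
\]
Take $v=b/\alpha$, and use $2\|b\|\,|g^\top\Lambda u|\le\|b\|^2+(g^\top\Lambda u)^2$. Completing the square with the help of \eqref{eq:wood}, we get
\begin{align*}
Q&\ge\|u\|^2-2f^\top u+\frac{\|b\|^2-(g^\top\Lambda u)^2}{\alpha}\\
&=-f^\top\bR_*f+\frac{2\varrho}{\alpha}h^\top A\bR_*f+\varrho^2(h^\top\Gamma_*^{-1}h-\beta\tau)\\
&\qquad+(u-u_0)^\top\bR_*^{-1}(u-u_0)-\frac{(g^\top\Lambda u)^2}{\alpha},
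\end{align*}
where $u_0=\bR_*(f-\varrho A^\top h/\alpha)$. On $\mathcal E$, the hypothesis $\chi\le1-3t$ gives $(1+t)g^\top\Lambda\bR_*\Lambda g\le\alpha$. As in (a), the last two terms therefore sum to at least $-2(g^\top\Lambda u_0)^2/(t\alpha)$. Since $|g^\top\Lambda u_0|\le t\sqrt{\kappa_*}+2t\sqrt\tau\varrho$ on $\mathcal E$, we conclude that
\[
Q\ge-f^\top\bR_*f+\beta(\varphi-1)\tau\varrho^2-Ct(\kappa_*+\tau\varrho^2).
\]
The rule with $u$ and $v$ exchanged proves (b). \qed

\subsection{Proof of Theorem~\ref{thm:adv}}

We may take $T=I$ and $\rho_i=1$. This is the model \eqref{eq:model} with $A=0$ and equal noise levels, so $\mu$ is uniform and $\kappa_i=y(1-y)\ge c$. Assume that the events of Lemma~\ref{lem:mix} and of Lemma~\ref{lem:lev}(a), with $t=c_0\eps/2$, hold for the original samples.

Let $x_i'$ be the modified samples, and write $\hS'=\sum_i\omega_ix_i'x_i'^\top$ with Tyler's weights $\omega$. Consider the two matrices with columns $\sqrt{\omega_i}\,x_i$ and $\sqrt{\omega_i}\,x_i'$. They differ in at most $m$ columns, so their $p$-dimensional row spaces share a subspace of dimension at least $p-m$. The orthogonal projections on these row spaces therefore differ by a difference of two projections of rank at most $m$. Their diagonal entries are $H_i(\omega)$, computed from the original samples, and $y$. Hence
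\begin{equation}\label{eq:rank}
\Big|\sum_{i\in U}\{H_i(\omega)-y\}\Big|\le m\qquad\text{for every set }U .
\end{equation}

Let $\omega_*$ be a median of the weights. Apply Lemma~\ref{lem:compare}(a) with $\theta=\eps$, $\lambda=\omega_*/(1-\eps)$, $U=\{i:\omega_i>\lambda\}$ and $J=\{j:\omega_j\le\omega_*\}$. Together with \eqref{eq:rank}, it gives $m\ge|U|(c_0\eps-t)y(1-y)$, so $|U|\le Cm/\eps$. In the same way, Lemma~\ref{lem:compare}(b) shows that at most $Cm/\eps$ weights are smaller than $(1-\eps)\omega_*$.

Put $\tilde\omega_i=\omega_i/\omega_*$ if this ratio lies in $[1-\eps,(1-\eps)^{-1}]$, and $\tilde\omega_i=1$ otherwise. Then $W=n^{-1}\sum_i\tilde\omega_ix_ix_i^\top$ satisfies the stated bounds, and $\hS'/(n\omega_*)-W$ has rank at most $2m+Cm/\eps$. \qed

\section{Summary}

We proved that for arbitrary signals and outliers in Gaussian noise, Tyler's M-estimator is a sample covariance matrix with explicit deterministic weights, up to scale and a relative error $O(\sqrt{\ln n/p})$. The error bound is uniform up to the boundary of existence. This gives the first-order behavior of the estimator under contamination and in spiked models, and shows that spurious eigenvalues appear at $\sqrt{n/p}$ outliers, well before breakdown at $n/p$. We also showed that the bulk of the spectrum withstands $o(n)$ adversarial replacements.

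Several questions remain. Our estimates rely on Gaussian noise with a common shape matrix, and it would be useful to allow other noise distributions or several shapes. The results are of first order, so they do not give the fluctuations of the extreme eigenvalues under contamination. Finally, for outliers that depend on the inliers, Theorem~\ref{thm:adv} leaves a low-rank term undetermined, and the exact worst-case spectrum for a fixed positive fraction of such outliers is open.

\begin{thebibliography}{99}
\bibitem{BN1} F.~Benaych-Georges and R.~R. Nadakuditi. The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices. \emph{Adv. Math.}, 227, 2011.
\bibitem{BN2} F.~Benaych-Georges and R.~R. Nadakuditi. The singular values and vectors of low rank perturbations of large rectangular random matrices. \emph{J. Multivariate Anal.}, 111, 2012.
\bibitem{Couillet} R.~Couillet. Robust spiked random matrices and a robust G-MUSIC estimator. \emph{J. Multivariate Anal.}, 140, 2015.
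\bibitem{CPS} R.~Couillet, F.~Pascal, and J.~W. Silverstein. The random matrix regime of Maronna's M-estimator with elliptically distributed samples. \emph{J. Multivariate Anal.}, 139, 2015.
\bibitem{DS} R.~B. Dozier and J.~W. Silverstein. On the empirical distribution of eigenvalues of large dimensional information-plus-noise-type matrices. \emph{J. Multivariate Anal.}, 98, 2007.
\bibitem{DT} L.~D\"umbgen and D.~E. Tyler. On the breakdown properties of some multivariate M-functionals. \emph{Scand. J. Statist.}, 32, 2005.
\bibitem{FM} W.~C. Franks and A.~Moitra. Rigorous guarantees for Tyler's M-estimator via quantum expansion. In \emph{Conference on Learning Theory}, 2020.
\bibitem{GLN} J.~Goes, G.~Lerman, and B.~Nadler. Robust sparse covariance estimation by thresholding Tyler's M-estimator. \emph{Ann. Statist.}, 48, 2020.
\bibitem{Gordon} Y.~Gordon. Some inequalities for Gaussian processes and applications. \emph{Israel J. Math.}, 50, 1985.
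\bibitem{HLN} W.~Hachem, P.~Loubaton, and J.~Najim. Deterministic equivalents for certain functionals of large random matrices. \emph{Ann. Appl. Probab.}, 17, 2007.
\bibitem{HM} M.~Hardt and A.~Moitra. Algorithms and hardness for robust subspace recovery. In \emph{Conference on Learning Theory}, 2013.
\bibitem{KA} A.~Kammoun and M.-S. Alouini. The random matrix regime of Maronna's M-estimator for observations corrupted by elliptical noises. arXiv:1412.8344, 2014.
\bibitem{KT} J.~T. Kent and D.~E. Tyler. Maximum likelihood estimation for the wrapped Cauchy distribution. \emph{J. Appl. Statist.}, 15, 1988.
\bibitem{LR} L.~C. Lau and A.~Ramachandran. Optimal bounds for Tyler's M-estimator for elliptical distributions. arXiv:2510.13751, 2025.
\bibitem{Ledoux} M.~Ledoux. \emph{The Concentration of Measure Phenomenon}. American Mathematical Society, 2001.
\bibitem{LZ} G.~Lerman and T.~Zhang. The sharp phase transition of Tyler's M-estimator for robust subspace recovery. arXiv:2606.06782, 2026.
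\bibitem{LC} C.~Louart and R.~Couillet. A concentration of measure and random matrix approach to large-dimensional robust statistics. \emph{Ann. Appl. Probab.}, 32, 2022.
\bibitem{MP} V.~A. Mar\v{c}enko and L.~A. Pastur. Distribution of eigenvalues for some sets of random matrices. \emph{Math. USSR-Sb.}, 1, 1967.
\bibitem{MCM} D.~Morales-Jimenez, R.~Couillet, and M.~R. McKay. Large dimensional analysis of robust M-estimators of covariance with outliers. \emph{IEEE Trans. Signal Process.}, 63, 2015.
\bibitem{PCQ} F.~Pascal, Y.~Chitour, and Y.~Quek. Generalized robust shrinkage estimator and its application to STAP detection problem. \emph{IEEE Trans. Signal Process.}, 62, 2014.
\bibitem{RKN} E.~Romanov, G.~Kur, and B.~Nadler. Tyler's and Maronna's M-estimators: non-asymptotic concentration results. \emph{J. Multivariate Anal.}, 196, 2023.
\bibitem{RV} M.~Rudelson and R.~Vershynin. Hanson-Wright inequality and sub-Gaussian concentration. \emph{Electron. Commun. Probab.}, 18, 2013.
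\bibitem{SB} J.~W. Silverstein and Z.~D. Bai. On the empirical distribution of eigenvalues of a class of large dimensional random matrices. \emph{J. Multivariate Anal.}, 54, 1995.
\bibitem{SBP} Y.~Sun, P.~Babu, and D.~P. Palomar. Regularized Tyler's scatter estimator: existence, uniqueness, and algorithms. \emph{IEEE Trans. Signal Process.}, 62, 2014.
\bibitem{TOH} C.~Thrampoulidis, S.~Oymak, and B.~Hassibi. Regularized linear regression: a precise analysis of the estimation error. In \emph{Conference on Learning Theory}, 2015.
\bibitem{Tyler} D.~E. Tyler. A distribution-free M-estimator of multivariate scatter. \emph{Ann. Statist.}, 15, 1987.
\bibitem{Zhang} T.~Zhang. Robust subspace recovery by Tyler's M-estimator. \emph{Inf. Inference}, 5, 2016.
\bibitem{ZCS} T.~Zhang, X.~Cheng, and A.~Singer. Mar\v{c}enko-Pastur law for Tyler's M-estimator. \emph{J. Multivariate Anal.}, 149:114--123, 2016.
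\end{thebibliography}
\end{document}
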